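# When is Slepian–Wolf coding optimal for computing? Local functions, memoryless sources, and three encoders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuzuoka and Watanabe showed that computing a totally sensitive function of two smooth sources requires the Slepian–Wolf rates. They asked for a necessary and sufficient condition beyond symbol-wise functions. We give a strictly weaker sufficient condition, valid for arbitrary functions and any number of encoders, and prove that it is necessary for all sums of boundedly interacting local terms. For symbol-wise functions we obtain the exact dichotomy for memoryless sources with any number of encoders. We also solve the three-encoder case of Han and Kobayashi's 1987 classification problem for i.i.d. sources.

## 1. Setting and previous results

There are $L$ terminals with finite alphabets $\mathcal X_\ell$. Write $\mathcal X_A=\prod_{\ell\in A}\mathcal X_\ell$, $\mathcal X=\mathcal X_{[L]}$ and $\kappa=|\mathcal X|$. An input $x\in\mathcal X^n$ is an $L\times n$ array. We write $x_A$ for its rows in $A$ and $x(S)$ for its columns in $S$. Logarithms are binary, and $h$ is the binary entropy.

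A source $P=(P_n)$ is *smooth* if, for some $q>0$ independent of $n$, we have $P_n(x')\ge qP_n(x)$ whenever $x,x'$ differ in one column. It is *memoryless* if its columns are independent, not necessarily with the same law.

Given $X\sim P_n$, encoder $\ell$ sends $M_\ell=\varphi_\ell(X_\ell)$. A decoder $\psi$ must compute $f_n(X)$ from $M=(M_1,\dots,M_L)$ with error probability tending to zero. Let $\mathcal R(P,f)$ be the closed region of achievable rates, and let $\mathcal R_{\rm SW}(P)$ be this region for the identity function. All results and proofs below apply both to fixed-length codes and to prefix-free variable-length codes.

Call $f=(f_n)$ **tight** for a class of sources if $\mathcal R(P,f)=\mathcal R_{\rm SW}(P)$ for every $P$ in the class. The best previous results are as follows.

**General functions, smooth sources.** For $L=2$, Kuzuoka and Watanabe [1], building on [2,3], proved that *totally sensitive* functions are tight. These are defined by two conditions.

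- If $f_n(x,y)=f_n(x',y)$ and $x_i\ne x'_i$, then some change of $y_i$ alone separates the two values. The same holds with the terminals exchanged.
- No fiber (level set) of $f_n$ contains two inputs that differ at both terminals.

They also allow subexponentially large families of such inputs ("0-total sensitivity"). Further sufficient conditions appear in [4,5], and [4] finds the optimal rate for "informative" functions with full side information.

**Symbol-wise functions, smooth sources.** Here $f_n$ applies one function $f$ to each column. Tightness was characterized in [1] for $L=2$ and by Watanabe [5] for all $L$.

**Symbol-wise functions, positive i.i.d. sources.** Han and Kobayashi [6] characterized tightness for $L=2$. For $L\ge3$ they gave a necessary condition and a sufficient condition, and [5] improved the latter without closing the gap. Recently, Tsujino and Watanabe [7] determined the individual sources for which the two-terminal binary sum is tight.

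## 2. New results

### Arbitrary functions

Define the largest gain over Slepian–Wolf coding by
$$\gamma(f)=\inf\{t\ge0:\ \mathcal R(P,f)+t\mathbf 1\subseteq\mathcal R_{\rm SW}(P)\text{ for every smooth }P\}.$$
Thus $f$ is tight for smooth sources exactly when $\gamma(f)=0$.

For nonempty $A\subseteq[L]$, call $C\subseteq\mathcal X_A^n$ a *matching* if distinct members differ in every row. A matching is an **exact sunflower** if the function $f_n(u,\cdot)$ on $\mathcal X_{A^c}^n$ is the same for all $u\in C$. Let $\nu_n$ be the largest size of an exact sunflower, over all $A$, and put
$$\nu(f)=\limsup_n \tfrac1n\log\nu_n .$$

A *probe of width $k$* is a distribution $\pi$ on subsets of $[n]$ of size at most $k$. For an array $y$, form $y^\pi$ by drawing $S\sim\pi$ and replacing the columns in $S$ by independent uniform columns. A matching $C\subseteq\mathcal X_A^n$ is a **$(\pi,\eta)$-sunflower** if there are $y\in\mathcal X_{A^c}^n$ and a function $g$ such that
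$$\Pr[f_n(u,y^\pi)\ne g(y^\pi)]\le\eta\qquad\text{for every }u\in C.$$
Let $s_n(\pi,\eta)$ be the largest size of such a set, over all $A$. Put
$$\sigma(f)=\inf\ \limsup_n\tfrac1n\log s_n(\pi_n,\eta),$$
where the infimum is over $\eta\in(0,1)$ and sequences of probes of bounded width. Clearly $\nu\le\sigma$.

**Theorem 1.** For every $L$ and every sequence of functions, $\gamma(f)\le\sigma(f)$. In particular, $\sigma(f)=0$ implies tightness for smooth sources. For $L=2$, every totally or 0-totally sensitive function has $\sigma(f)=0$.

Call $f$ **local** if $f_n$ takes values in an abelian group and has the form
$$f_n(x)=\sum_{S\in\mathcal S_n}g_{n,S}(x(S)),$$
where each set $N(i)=\{i\}\cup\bigcup\{S\in\mathcal S_n:i\in S\}$ has size at most a constant $D$. The group and the summands may depend arbitrarily on $n$. Examples include symbol-wise and sliding-block functions, joint types, Markov types, Hamming distance, inner products and all linear maps.

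**Theorem 2.** If $f$ is local, then $\sigma(f)=\nu(f)$ and
$$\nu(f)/L\le\gamma(f)\le\nu(f).$$
Hence a local function is tight for smooth sources **if and only if** $\nu(f)=0$.

Both constants are sharp. On binary alphabets, a constant function has $\nu=\gamma=1$. The function $(x_1\oplus x_2,\dots,x_1\oplus x_L)$ has $\nu=1$ and $\gamma=1/L$, because its value and a different $1/L$ fraction of each row determine the input.

The improvement over [1] is strict. The binary function
$$f_n(x,y)=\Big(y,\ \sum_{i<n}x_iy_iy_{i+1}\bmod 2\Big)$$
has $\nu_n\le2$, so it is tight. It is not sensitive, since at $y=0$ no single change of $y$ reveals anything about $x$.

### Symbol-wise functions

For $f:\mathcal X\to\mathcal Z$ and nonempty $A$, put $f_A(a)=f(a,\cdot)$ for $a\in\mathcal X_A$. A *collision* of $f_A$ is a pair $e=\{a,b\}$ of distinct points with $f_A(a)=f_A(b)$. Its *difference set* is $\Delta(e)=\{\ell:a_\ell\ne b_\ell\}$.

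Let $\mathcal H_A$ be the hypergraph on $A$ whose edges are these difference sets. Call it *connected* if it has an edge and every partition of $A$ into two nonempty parts is crossed by an edge.

Theorem 2 shows that $f$ is tight for smooth sources exactly when there is no $A$ covered by the edges of $\mathcal H_A$. Indeed, an uncovered terminal forces the exact sunflowers on $A$ to be singletons. If instead $A$ is covered, at most $L$ collisions concatenate to two blocks that differ in every row, and concatenating these blocks in all ways gives $\nu\ge1/L$. This recovers the smooth dichotomies of [1,5].

For sources without memory, connectivity replaces covering.

**Theorem 3.** For every $L$, a symbol-wise function is tight for memoryless smooth sources if and only if no $\mathcal H_A$ is connected.

Now let $L=3$. A collision $\{a,b\}$ with a two-element difference set has two *corners*, the points at Hamming distance one from both $a$ and $b$. For example, the corners of $\{000,110\}$ are $100$ and $010$. Two such collisions **interlock** if each contains a corner of the other.

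**Theorem 4.** For $L=3$ and arbitrary finite alphabets, a symbol-wise function is tight for positive i.i.d. sources if and only if both of the following hold.

- **(HK)** For every nonempty $A$, no collision of $f_A$ has difference set $A$.
- **(I)** Any two collisions of $f$ with distinct two-element difference sets interlock.

Condition (HK) is Han and Kobayashi's necessary condition. Two functions on $\{0,1\}^3$, specified by their non-singleton fibers, illustrate the theorem.

- The single fiber $\{100,010,001\}$ satisfies (HK) but not (I). So **(HK) is not sufficient**.
- The two fibers $\{000,110\}$ and $\{100,111\}$ satisfy (HK) and (I), but $\mathcal H_{[3]}$ is connected. This function is tight for positive i.i.d. sources and not for memoryless smooth ones. With two encoders, these two notions coincide.

## 3. Two standard facts

By Fano's inequality, every $R\in\mathcal R_{\rm SW}(P)$ satisfies
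$$\sum_{\ell\in A}R_\ell\ge\limsup_n\tfrac1nH(X_A\mid X_{A^c}).\tag{1}$$

**Lemma 5.** Suppose messages of rates $R$ determine a list $\Lambda\subseteq\mathcal X^n$ that contains $X$ with probability tending to one. Suppose also that, for a constant $c$ and each nonempty $B\subseteq[L]$, at most $c\,2^{nt|B|}$ members of $\Lambda$ share any given rows outside $B$. Then $R+t\mathbf 1\in\mathcal R_{\rm SW}$.

In particular, $H(X\mid M)=o(n)$ implies $R\in\mathcal R_{\rm SW}$.

*Proof.* Each encoder appends an independent random hash of its row, of length $\lceil n(t+\delta)\rceil$. A list member that differs from $X$ in exactly the rows $B$ matches all hashes with probability at most $2^{-n(t+\delta)|B|}$. The additional error is therefore at most $2^Lc\,2^{-n\delta}$. Fix good hashes and let $\delta\to0$.

For the last claim, take any $t>0$ and $\Lambda=\{x:P(x\mid M)\ge2^{-nt}\}$. Then $|\Lambda|\le2^{nt}$, and Markov's inequality gives $\Pr[X\notin\Lambda]\le H(X\mid M)/(nt)\to0$. ∎

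## 4. Proof of Theorem 1

We combine the idea of perturbing the side information [1,3,4] with the Erdős–Rado sunflower lemma [8]. It states that any family of more than $r!\,s^r$ distinct $r$-element sets contains $s+1$ sets whose pairwise intersections are all equal.

Fix $t>\sigma(f)$. Choose $\eta$ and probes $\pi=\pi_n$ of width $k$ such that $s=s_n(\pi,\eta)\le2^{nt}$ for large $n$. Take a smooth source and a code for $f$ whose error set $E$ satisfies $P_n(E)\to0$.

For nonempty $A$, let $K_A(x,\cdot)$ be the law of $(x_A,(x_{A^c})^\pi)$. This kernel is symmetric and changes at most $k$ columns. Hence
$$\mathbb E\,K_A(X,E)=\sum_{x'\in E}\sum_xP_n(x)K_A(x,x')\le q^{-k}P_n(E).$$
Call $x$ *good* if $K_A(x,E)\le\eta$ for every nonempty $A$. By Markov's inequality, $X$ is good with probability tending to one. Let $\Lambda$ be the set of good inputs that produce the received messages $m$.

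Suppose more than $|B|!\,s^{|B|}$ members of $\Lambda$ agree outside $B$. Apply the sunflower lemma to their sets $\{(\ell,x_\ell):\ell\in B\}$. We obtain a nonempty $A\subseteq B$ and $s+1$ members of $\Lambda$ that share the same rows $y$ outside $A$ and whose rows in $A$ form a matching.

Put $g(z)=\psi(m_A,\varphi_{A^c}(z))$. Since these members are good, the matching is a $(\pi,\eta)$-sunflower of size $s+1$. This contradicts the definition of $s$. So Lemma 5 applies with $c=L!$, and $\gamma\le t$.

Now let $L=2$ and let $f$ be totally or 0-totally sensitive. Let $\pi$ select one uniformly random column, and take $\eta<1/(4\kappa)$.

For $A=\{1,2\}$, a sunflower is a matching in one fiber, so it has size $2^{o(n)}$.

For $|A|=1$, we have $\Pr[y^\pi=y]\ge1/\kappa>\eta$, so $f_n(\cdot,y)$ is constant on $C$. If $u,u'\in C$ are at Hamming distance $d$, sensitivity gives
$$\frac{d}{\kappa n}\le\Pr[f_n(u,y^\pi)\ne f_n(u',y^\pi)]\le2\eta .$$
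Thus $C$ lies in a Hamming ball of radius $2\eta\kappa n$. Letting $\eta\to0$ gives $\sigma(f)=0$. ∎

## 5. Proof of Theorem 2

Write $N(I)=\bigcup_{i\in I}N(i)$. We use locality only through the following fact.

> **(∗)** If $x,x'$ differ only in columns of $I$, then $f_n(x')-f_n(x)$ is determined by $I$, $x(N(I))$ and $x'(N(I))$.

### Proof that $\sigma\le\nu$

Let $\pi$ select $N(i)$ for a uniformly random $i$. Choose $\eta$ so that $\alpha=2\eta\kappa^D<1/2$. Let $C$ be a $(\pi,\eta)$-sunflower, with $y$ as in the definition. Fix $u_0\in C$, and for $u\in C$ put
$$d_u(z)=f_n(u,z)-f_n(u_0,z).$$
Then $\Pr[d_u(y^\pi)\ne0]\le2\eta$.

Let $I_u$ be the set of $i$ such that $d_u(z)\ne0$ for some $z$ agreeing with $y$ outside $N(i)$. Given $i$, each such $z$ is drawn with probability at least $\kappa^{-D}$. Hence $|I_u|\le\alpha n$. In particular $I_u\ne[n]$, so $d_u(y)=0$.

Label $u$ by the pair $(I_u,u(N(I_u)))$. We claim that the label determines $d_u$. Let $z,z'$ differ only in column $i$.

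- If $i\in I_u$, the label determines $d_u(z')-d_u(z)$ by (∗).
- If $i\notin I_u$, then by (∗) we may replace $z$ and $z'$ by $y$ outside $N(i)$ without changing this increment. It is therefore zero.

These increments and $d_u(y)=0$ determine $d_u$, which proves the claim.

So the members of $C$ with a given label form an exact sunflower. Counting labels gives
$$|C|\le\nu_n\,2^{nh(\alpha)}\kappa^{D\alpha n}.$$
Letting $\eta\to0$ proves $\sigma=\nu$. Theorem 1 now gives $\gamma\le\nu$.

### Proof that $\gamma\ge\nu/L$

Choose $A$ and nonempty exact sunflowers $C_n\subseteq\mathcal X_A^n$ with $\limsup\frac1n\log|C_n|=\nu$. Fix $0<\theta<1/8$.

Each row determines a member of $C_n$. So greedy selection gives $C_n'\subseteq C_n$ whose members are at pairwise distance more than $4\theta n$ *in every row*, with
$$|C_n'|\ge\frac{|C_n|}{L\,2^{nh(4\theta)}\kappa^{4\theta n}}.$$

Draw $U$ uniformly from $C_n'$. Obtain $X_A$ by replacing each column of $U$, independently with probability $\theta$, by a uniform column. Let $X_{A^c}$ be uniform and independent. This source is smooth with $q=\theta/\kappa$.

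With probability tending to one, at most $2\theta n$ columns are replaced. On that event, each encoder $\ell\in A$ recovers *the whole array* $U$ from its own row. It sends
$$I_\ell=\{i:X_\ell(i)\ne U_\ell(i)\},\qquad X_\ell(I_\ell),\qquad U(N(I_\ell)).$$
The fixed rate $\rho=h(2\theta)+2\theta(D+1)\log\kappa$ suffices. Encoders outside $A$ send their whole rows.

Put $I=\bigcup_\ell I_\ell$. The decoder knows both $U$ and $X_A$ on $N(I)$, so by (∗) it knows $f_n(X)-f_n(U,X_{A^c})$. It also knows $f_n(U,X_{A^c})$, because this value is the same for all $U\in C_n$. Hence it computes $f_n(X)$.

On the other hand, Fano's inequality gives
$$H(X_A\mid X_{A^c})\ge I(U;X_A)\ge\log|C_n'|-o(n).$$
By (1), $L(\rho+\gamma)\ge\nu-h(4\theta)-4\theta\log\kappa$. Let $\theta\to0$. ∎

## 6. Proof of Theorem 3

From now on $f$ is symbol-wise.

### 6.1 The converse

Fix a memoryless smooth source and codes for $f$ with error $\varepsilon_n\to0$. Put $Z_A=(f_A(X_A(i)))_{i\le n}$. As in [4,5],
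$$H(Z_A\mid M_A,X_{A^c})=o(n).\tag{2}$$

To see this, replace $X_{A^c}(i)$ by a fixed symbol $w$. This map changes at most one column and is at most $\kappa$-to-one. So the code errs on the modified input with probability at most $\kappa\varepsilon_n/q$. Given $(M_A,X_{A^c})$, we can run the decoder on the modified input for every $w$, and so recover $Z_A(i)$ with error at most $\kappa^2\varepsilon_n/q$. Summing Fano's inequality over $i$ gives (2).

The next lemma applies the conditional independence idea of [5,6] inductively.

**Lemma 6.** If no $\mathcal H_B$ with $\emptyset\ne B\subseteq A$ is connected, then $H(X_A\mid M_A,X_{A^c})=o(n)$.

*Proof.* Use induction on $|A|$. If $f_A$ is injective, the claim is (2). Otherwise there is a partition $A=B\sqcup B'$ into nonempty parts that no edge crosses.

On each fiber of $f_A$, either $x_B$ or $x_{B'}$ is constant. Indeed, suppose two of its points differ on $B$. They then agree on $B'$. Any other point of the fiber differs on $B$ from one of them, and so agrees with them on $B'$.

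Given $(Z_A,X_{A^c})$, the columns remain independent, and in each column one of $X_B(i)$ and $X_{B'}(i)$ is determined. So $X_B$ and $X_{B'}$ are conditionally independent. Since $M_B$ is a function of $X_B$,
$$H(X_B\mid M_B,Z_A,X_{A^c})=H(X_B\mid M_B,Z_A,X_{B^c})\le H(X_B\mid M_B,X_{B^c})=o(n).$$
The same holds for $B'$. Adding these two bounds to (2) proves the lemma. ∎

Lemma 6 with $A=[L]$, followed by Lemma 5, proves the "if" part of Theorem 3.

### 6.2 A coding lemma

A *pattern* is a vector $\tau\in\{0,+1,-1\}^A$. Given $e=(a,b)$, say that an ordered pair $(v,w)$ *fits* $\tau$ if, for every $\ell\in A$:

- $v_\ell=w_\ell$ when $\tau_\ell=0$;
- $(v_\ell,w_\ell)=(a_\ell,b_\ell)$ when $\tau_\ell=+1$;
- $(v_\ell,w_\ell)=(b_\ell,a_\ell)$ when $\tau_\ell=-1$.

For a distribution $Q$ with $Q(a)Q(b)>0$, put
$$\beta_\tau(e,Q)=\sum_{(v,w)\text{ fits }\tau}\sqrt{\frac{Q(v)Q(w)}{Q(a)Q(b)}}.$$
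This quantity is continuous in $Q$ and unchanged when $a$ and $b$ are swapped. It is multiplicative when independent columns are concatenated. Checking the four pairs in $\{a,b\}^2$ shows that
$$\beta_\tau(e,\mathrm{Unif}(e))=0\quad\text{if $\tau$ is not constant on }\Delta(e).\tag{3}$$

**Lemma 7.** Let $e_1,\dots,e_m$ be collisions of $f_A$, with repeats allowed, whose difference sets cover $A$. Let $Q_j$ be a distribution on $\mathcal X_A$ that is positive on $e_j$. Suppose
$$\prod_{j=1}^m\beta_\tau(e_j,Q_j)<1\quad\text{for every nonconstant }\tau.\tag{4}$$
Then $f$ is not tight for some periodic memoryless smooth source. If all the $Q_j$ are equal, the source can be taken to be positive and i.i.d.

The code below is a block version of the Ahlswede–Han scheme [9], which builds on Körner–Marton coding [10]. Block versions, and sums similar to $\beta_\tau$, are used for the binary sum in [7].

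*Proof.* By continuity, we may mix the same small amount of the uniform distribution into every $Q_j$ and keep (4). Let the columns of $X_A$ be independent with laws $Q_1,\dots,Q_m$, repeated periodically. Let $X_{A^c}$ be uniform, independent, and sent in full.

Concatenate $2k$ copies of $e_1,\dots,e_m$, swapping the two points of every collision in $k$ of the copies. This gives blocks $a,b$ of length $2km$. They differ in every row and have the same value of $f_A$ in every column. Under the block law $Q$ they have the same probability $p>0$. For large $k$, (4) gives
$$\sum_{\tau\text{ nonconstant}}\beta_\tau((a,b),Q)<1/L.\tag{5}$$

Let $V\sim Q$. Define $U_\ell=a_\ell$ if $V_\ell=b_\ell$, and $U_\ell=V_\ell$ otherwise. Let $T_\ell=\mathbf 1[V_\ell=b_\ell]$. Fix $\ell_0\in A$ and put
$$W=(T_\ell-T_{\ell_0}\bmod 3)_{\ell\in A}.$$
The pair $(U,T)$ determines $V$, and $W$ determines $T$ unless $T$ is constant. So the only distinct blocks with the same $(U,W)$ are $a$ and $b$. Thus $(U,W)$ determines $f_A$ in every column, and
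$$H(V\mid U,W)=2p.\tag{6}$$

Next we bound $H(W\mid U)$. For any probability vector $r$, Jensen's inequality gives
$$H(r)\le2\log\sum_j\sqrt{r_j}=\log\Big(1+\sum_{j\ne j'}\sqrt{r_jr_{j'}}\Big)\le2\sum_{j\ne j'}\sqrt{r_jr_{j'}}.$$
Two blocks $v,w$ with equal $U$ and different $W$ fit the nonconstant pattern $T(w)-T(v)$. Apply the last inequality conditionally on $U$. Subadditivity of the square root and (5) give
$$H(W\mid U)\le2\sum_{\substack{U(v)=U(w)\\W(v)\ne W(w)}}\sqrt{Q(v)Q(w)}<\frac{2p}{L}.\tag{7}$$

Now code $J$ independent blocks, sending any leftover columns in full. The encoders in $A$ convey $U^J$ by Slepian–Wolf coding, at total rate $H(U)+\delta$ per block. Each also sends $GT_\ell^J$, where $G$ is one common uniformly random matrix over $\mathbb F_3$ with $\lceil J(H(W\mid U)+2\delta)/\log3\rceil$ rows.

By subtraction, the decoder obtains the image under $G$ of every component of $W^J$. A wrong candidate for $W^J$ matches these images with probability at most $2^{-J(H(W|U)+2\delta)}$. There are at most $2^{J(H(W|U)+\delta)}$ conditionally typical candidates. So a suitable fixed $G$ yields $W^J$ with vanishing error.

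As $\delta\to0$, the total rate per block of the encoders in $A$ tends to
$$H(U)+|A|\,H(W\mid U)=H(V)-2p+(|A|-1)H(W\mid U)<H(V),$$
by (6) and (7). This violates (1). ∎

To finish Theorem 3, suppose $\mathcal H_A$ is connected. Take one collision $e_j$ for each edge, with $Q_j=\mathrm{Unif}(e_j)$. The edges cover $A$, and every nonconstant pattern is nonconstant on some edge. By (3), every product in (4) is zero, so Lemma 7 applies. ∎

## 7. Proof of Theorem 4

An "$ij$-collision" is a collision of $f$ with difference set $\{i,j\}$.

### 7.1 Necessity

If (HK) fails, apply (3) and Lemma 7 to the single offending collision.

Suppose (I) fails. After renaming terminals, there are a 12-collision $e$ and a 23-collision $e'=\{c,d\}$ such that $e$ contains no corner of $e'$. Put
$$Q=(1-t)\,\mathrm{Unif}(e)+t\,\mathrm{Unif}(e').$$
By (3) and continuity, we can fix $t>0$ so small that $\beta_\tau(e,Q)<1$ whenever $\tau_1\ne\tau_2$.

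The remaining nonconstant patterns have $\tau_1=\tau_2\ne\tau_3$. We claim that $\beta_\tau(e',Q)=0$ for them. Suppose $v,w\in e\cup e'$ and $(v,w)$ fits $\tau$ with respect to $e'$. Since $c_1=d_1$, we have $v_1=w_1$.

- If $\tau_2$ and $\tau_3$ are both nonzero, then $\tau_1\neq0$ too, and $v$ is a corner of $e'$.
- Otherwise $v,w$ differ in exactly one coordinate $j\in\{2,3\}$, where their values are $c_j$ and $d_j$. They cannot both lie in $e$. So one lies in $e'$, and the other is then a corner of $e'$.

Both cases are impossible, because $e\cup e'$ contains no corner of $e'$. This proves the claim.

One copy of $e'$ and sufficiently many copies of $e$, all with the same $Q$, now satisfy (4). Lemma 7 gives a positive i.i.d. source for which $f$ is not tight.

### 7.2 Sufficiency

Assume (HK) and (I), and fix a positive distribution $Q$ on $\mathcal X$. For $|A|\le2$, the hypergraph $\mathcal H_A$ is connected only if $A$ is an edge. So (HK) and Lemma 6 give, for all codes with vanishing error,
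$$H(X_A\mid M_A,X_{A^c})=o(n)\qquad(|A|\le2).\tag{8}$$

If at most one two-element set is an edge of $\mathcal H_{[3]}$, this hypergraph is not connected, and Theorem 3 applies. So assume that 12-collisions and 23-collisions both occur. We will show that, for one terminal, the function value can simulate the observations of the other two. A degradation condition of this kind is known for the binary sum [11, Problem 16.23].

**Step 1: normal form.** Let $e$ be a 12-collision and $e'$ a 23-collision. By (I), some $u\in e$ is a corner of $e'$, and some $u'\in e'$ is a corner of $e$. These points are unique, since $u$ must share the first coordinate of $e'$ and $u'$ must share the third coordinate of $e$. They differ only in coordinate 2. After renaming symbols,
$$e=\{000,110\},\qquad e'=\{100,111\},\qquad u=110,\qquad u'=100.\tag{9}$$

A 13-collision would have to consist of one corner of $e$, from $\{100,010\}$, and one corner of $e'$, from $\{110,101\}$. None of these four pairs has difference set $\{1,3\}$. Together with (HK), this shows that *no collision differs in both coordinates 1 and 3*.

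It follows that a fiber containing a 12-collision has constant third coordinate. A point with another third coordinate would have to agree in coordinate 1 with both points of the collision. Likewise, a fiber containing a 23-collision has constant first coordinate.

**Step 2: choice of terminal.** With $u,u'$ as above, say that $e'$ *beats* $e$ if $Q(u')\ge Q(u)$, and that $e$ beats $e'$ if $Q(u)\ge Q(u')$. If some 12-collision is beaten by no 23-collision, then it beats all of them. Exchanging terminals 1 and 3 if necessary, we may therefore assume that *every 12-collision is beaten by some 23-collision*.

**Step 3: simulation.** Let $\xi\sim Q$ be one column, and write $Y=(\xi_2,\xi_3)$. We construct a channel $K(y\mid F)$ whose input is the fiber $F$ containing $\xi$ and whose output $\widetilde Y$ satisfies
$$(\xi_1,\widetilde Y)\sim Q.\tag{10}$$
Put $\mu_F(x_1,y)=\Pr[\xi_1=x_1,\ \xi\in F]\,K(y\mid F)$. Then (10) says that $\sum_F\mu_F=Q$.

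Call a fiber *pure* if its first coordinate is constant, and *mixed* otherwise. There are three cases.

*(a) $F$ is mixed and contains no 12-collision.* Points of $F$ that differ in coordinate 1 then agree in the other two coordinates. So $Y$ is constant on $F$. Let $K$ output this constant. Then $\mu_F=Q\mathbf 1_F$.

*(b) $F$ contains a 12-collision $e$.* Choose $e'$ that beats $e$, and use the names in (9). By Step 1, $F$ lies in the plane $x_3=0$, and $u'$ lies in a pure fiber.

Every 12-collision in this plane interlocks with $e'$. It must therefore contain $110$ and have $100$ as a corner. So it has the form
$$\{110,\ r00\},\qquad r\ne1.\tag{11}$$
In particular, $F$ is the only fiber of kind (b) in this plane.

Let $F^-=F\setminus\{u\}$. By (11), $F^-$ contains no 12-collision. Consider $w\in F^-$.

- If $w_2=0$, then $w=r00$ with $r\ne1$, because $u'\notin F$.
- If $w_2\ne0$, comparison with $000$ forces $w_1=0$. Comparison with $110$, using (11), then forces $w=010$.

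Since $F^-$ contains no 12-collision, it follows that
$$F^-\subseteq\{r00:r\ne1\}\qquad\text{or}\qquad F^-=\{000,010\}.$$

Let $K(\cdot\mid F)$ be the law of $Y$ given $\xi\in F^-$. One of $\xi_1$ and $Y$ is constant on $F^-$, so $\mu_F$ agrees with $Q\mathbf 1_{F^-}$ wherever $x_1\ne1$. Where $x_1=1$, it spreads the mass $Q(u)$ over $\{u,u'\}$. Since $Q(u)\le Q(u')$,
$$\mu_F\le Q\mathbf 1_{F\cup\{u'\}}.$$

*(c) $F$ is pure.* The extra points $u'$ used in (b) lie in pure fibers. They are distinct, because they lie in distinct planes. Hence
$$\mu:=\sum_{F\text{ mixed}}\mu_F\le Q.$$
For each $x_1$, the remaining mass $\sum_y(Q-\mu)(x_1,y)$ is exactly the total probability of the pure fibers with first coordinate $x_1$. On those fibers, take $K(y\mid F)$ proportional to $(Q-\mu)(x_1,y)$. This gives (10).

**Step 4: conclusion.** Let $Z=f_n(X)$, and apply $K$ independently to its symbols to obtain $\widetilde Y^n$. Then $X_1-Z-\widetilde Y^n$ is a Markov chain, and $(X_1,\widetilde Y^n)$ has the same law as $(X_1,X_{\{2,3\}})$. Data processing and (8) give
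$$H(X_1\mid M_1,Z)\le H(X_1\mid M_1,\widetilde Y^n)=H(X_1\mid M_1,X_{\{2,3\}})=o(n).$$
Using Fano's inequality and (8) once more,
$$H(X\mid M)\le H(Z\mid M)+H(X_1\mid M_1,Z)+H(X_{\{2,3\}}\mid M_{\{2,3\}},X_1)=o(n).$$
Lemma 5 completes the proof. ∎

## 8. What remains open

The i.i.d. classification is not settled here for $L\ge4$. For those $L$, Theorem 3 gives a sufficient condition and Lemma 7 gives a necessary one.

For functions that are not local, the condition of Theorem 1 is sufficient but need not be necessary. Take a binary code of positive rate and minimum distance three. Let $f_n$ identify all pairs $(c,c)$ with $c$ a codeword, and be injective otherwise. These pairs have disjoint Hamming neighborhoods, so their total probability under any smooth source is $O(1/n)$. Hence $\gamma=0<\nu$, and the locality hypothesis in Theorem 2 cannot simply be dropped.

## References

1. S. Kuzuoka and S. Watanabe, "A dichotomy of functions in distributed coding: An information spectral approach," *IEEE Trans. Inf. Theory*, 2015. arXiv:1408.5971.
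2. R. Ahlswede and I. Csiszár, "To get a bit of information may be as hard as to get full information," *IEEE Trans. Inf. Theory*, 1981.
3. A. El Gamal, "A simple proof of the Ahlswede–Csiszár one-bit theorem," *IEEE Trans. Inf. Theory*, 1983.
4. S. Kuzuoka and S. Watanabe, "On distributed computing for functions with certain structures," *IEEE Trans. Inf. Theory*, 2017. arXiv:1602.08204.
5. S. Watanabe, "A classification of functions in multiterminal distributed computing," *IEEE Trans. Inf. Theory*, 2020. arXiv:1712.02985.
6. T. S. Han and K. Kobayashi, "A dichotomy of functions $F(X,Y)$ of correlated sources $(X,Y)$ from the viewpoint of the achievable rate region," *IEEE Trans. Inf. Theory*, 1987.
7. Y. Tsujino and S. Watanabe, "The condition for structured coding to improve random coding in the binary modulo-sum problem," arXiv:2606.25570, 2026.
8. P. Erdős and R. Rado, "Intersection theorems for systems of sets," *J. London Math. Soc.*, 1960.
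9. R. Ahlswede and T. S. Han, "On source coding with side information via a multiple-access channel and related problems in multi-user information theory," *IEEE Trans. Inf. Theory*, 1983.
10. J. Körner and K. Marton, "How to encode the modulo-two sum of binary sources," *IEEE Trans. Inf. Theory*, 1979.
11. I. Csiszár and J. Körner, *Information Theory: Coding Theorems for Discrete Memoryless Systems*, 2nd ed., Cambridge University Press, 2011.
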